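\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbf F}
\def\g{\mathfrak g}\def\bb{\mathfrak b}\def\Sn{\mathfrak S_n}
\def\N{\mathsf N}\def\Ss{\mathsf S}\def\Fl{Fl_n}
\def\G{\mathcal G}\def\D{\mathcal D}\def\A{\mathcal A}\def\I{\mathcal I}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The cohomology rings of regular nilpotent Hessenberg degeneracy loci}
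\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Harada, Horiguchi and Masuda presented the rational cohomology ring of a regular nilpotent Hessenberg variety in type A by explicit polynomials $f_{i,j}$, and identified it with the invariant cohomology of the regular semisimple Hessenberg variety. We extend both theorems from the inclusions $\N V_j\subset V_i$ to arbitrary systems of rank conditions $\dim(V_i+\N V_j)\le i+r_{i,j}$ with $j\le i$. Our first main result says that the cohomology of the flag variety surjects onto that of any such locus, and that the relations are the minors of size $r_{i,j}+1$ of the corners of the matrix $(f_{i,j})$. Our second main result is the isomorphism with the invariants. We prove it in every Lie type, for every regular element, and with the Hessenberg space replaced by any closed Borel-stable cone in $\g/\bb$. We also show that the surjectivity fails for general cones, for general Lusztig varieties, for non-regular nilpotent matrices, and over $\Z$.
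\end{abstract}

\maketitle

\section{Introduction and the main results (Theorem A and Theorem B)}

Let $\Fl$ be the variety of full flags $V_\bullet$ in $\C^n$. Given a matrix $X$ and a nondecreasing function $h$ on $[n]=\{1,\dots,n\}$ with $j\le h(j)\le n$, the Hessenberg variety $\Hess(X,h)$ consists of the flags with $XV_j\subset V_{h(j)}$ for all $j$. Springer fibers, the Peterson variety and the permutohedral variety are examples. Let $\N$ be regular nilpotent and $\Ss$ regular semisimple. Abe, Harada, Horiguchi and Masuda \cite{AHHM} proved two theorems on the rational cohomology. Their Theorem A says that $H^*(\Fl)\to H^*(\Hess(\N,h))$ is onto, with target $\Q[x_1,\dots,x_n]/(\check f_{h(j),j}\mid j\in[n])$, where
\begin{equation}\label{eq:fcheck}
\check f_{i,j}=\sum_{k=1}^j x_k\prod_{\ell=j+1}^i(x_k-x_\ell)\qquad(j\le i).
\end{equation}
Their Theorem B identifies this ring with the invariants $H^*(\Hess(\Ss,h))^{\Sn}$ of Tymoczko's action \cite{Ty}.

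Both theorems have been extended. Abe, Horiguchi, Masuda, Murai and Sato \cite{AHMMS} proved them in all Lie types (the surjectivity had been announced by Peterson, see \cite{BrCa}), and explicit relations in all types are given in \cite{EHNT}. Abe and Zeng \cite{AZ} treated the Peterson variety over $\Z$. Theorem B holds for all regular elements, by Brosnan and Chow \cite{BrCh} in type A and by B\u alibanu and Crooks \cite{BC} in general. All of these results concern linear conditions on $X$. For the Lusztig varieties, which are defined by nonlinear conditions, Abreu and Nigro \cite{AN} studied the Weyl group action on intersection cohomology. Brosnan, Hong and Lee \cite{BHL} introduced nonlinear Hessenberg spaces in order to degenerate these varieties.

The inclusion $XV_j\subset V_i$ says that the map $V_j\to\C^n/V_i$ induced by $X$ has rank zero. In this paper we allow arbitrary ranks. A \textbf{rank array} is any family $r=(r_{i,j})_{1\le j\le i\le n}$ of nonnegative integers with $r_{n,j}=0$. The associated \textbf{Hessenberg degeneracy locus} is
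\[
\Hess(X,r):=\{V_\bullet\in\Fl\mid \dim(V_i+XV_j)\le i+r_{i,j}\text{ for all }j\le i\}.
\]
Let $\check F^{i,j}=(\check f_{a,b})_{i\le a\le n,\ 1\le b\le j}$ be a lower left corner of the array \eqref{eq:fcheck}, and put
\[
\Sn(r):=\{w\in\Sn\mid \#\{k\le j\mid w(k)>i\}\le r_{i,j}\text{ for all }j\le i\}.
\]

\begin{theoremA}
For every rank array $r$, the restriction map $H^*(\Fl)\to H^*(\Hess(\N,r))$ is surjective. It induces an isomorphism of graded $\Q$-algebras
\[
H^*(\Hess(\N,r))\cong\Q[x_1,\dots,x_n]/\check I_r,
\]
where $x_k$ corresponds to $c_1(V_k/V_{k-1})$ and $\check I_r$ is generated by the minors of size $r_{i,j}+1$ of $\check F^{i,j}$, for all $j\le i$. Moreover,
\[
\sum_k\dim H^{2k}(\Hess(\N,r))\,q^k=\sum_{w\in\Sn(r)}q^{\ell(w)},
\]
where $\ell(w)$ is the number of inversions of $w$.
\end{theoremA}

We make three comments. First, taking $r_{i,j}=0$ for $i\ge h(j)$ and $r_{i,j}=n$ otherwise gives back \cite[Theorem A]{AHHM}, in view of \cite[Lemma 4.1]{AHHM}. That theorem is thus the case of minors of size one. Second, the new rings need not be complete intersections or satisfy Poincar\'e duality. For instance,
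\begin{equation}\label{eq:example}
H^*(\{V_\bullet\in Fl_4\mid V_2+\N V_2\ne\C^4\})\cong H^*(Fl_4)/\big(x_1x_2(x_1-x_2)^2\big)
\end{equation}
has even Betti numbers $1,3,5,6,4,1$. Third, $\Hess(\N,r)$ is the union over $w\in\Sn(r)$ of the Lusztig cells $\{gB\mid g^{-1}(1+\N)g\in BwB\}$, where $B$ is the upper triangular group. So Theorem A computes the cohomology ring of the regular unipotent Lusztig variety of every $w$ whose Schubert variety is defined by rank conditions strictly below the diagonal. The variety in \eqref{eq:example} belongs to the singular permutation $4231$. The Poincar\'e polynomial agrees with Kawanaka's count \cite{Ka} of points over finite fields.

For the second theorem, let $G$ be any connected complex reductive group, with Borel subgroup $B$, Weyl group $W$ and Lie algebras $\g\supset\bb\supset\mathfrak t$. A \textbf{Hessenberg cone} is a Zariski closed subset $Z\subset\g$ which is stable under scalars and $\Ad(B)$ and satisfies $Z+\bb=Z$. Put
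\[
\Hess(X,Z):=\{gB\in G/B\mid \Ad(g^{-1})X\in Z\}.
\]
Linear $Z$ give the usual Hessenberg varieties, and each $\Hess(X,r)$ is of this form. For $X\in\g$, let $W_X\subset W$ be the stabilizer of an element of $\mathfrak t$ conjugate to the semisimple part of $X$.

\begin{theoremB}
Let $Z$ be a Hessenberg cone, in any Lie type. The rings $H^*(\Hess(\Ss,Z))$ form a local system over the regular semisimple elements $\Ss\in\g$, and its monodromy factors through $W$. For every regular $X\in\g$ there is an isomorphism of graded $H^*(G/B)$-algebras
\[
H^*(\Hess(X,Z))\cong H^*(\Hess(\Ss,Z))^{W_X}.
\]
In particular, $H^*(\Hess(\N,r))\cong H^*(\Hess(\Ss,r))^{\Sn}$ for every rank array $r$.
\end{theoremB}

For linear $Z$ the monodromy action is Tymoczko's action \cite{BrCh,BC}. In general $\Hess(\Ss,Z)$ is singular, and the theorem is about its ordinary cohomology.

In view of Theorem B, one might expect the surjectivity in Theorem A to hold for all Hessenberg cones, or for all regular unipotent Lusztig varieties. We disprove both statements in Section~\ref{sec:limits}. In fact the stratification of $\Fl$ by ranks is maximal: adjoining any further Hessenberg cone which cuts a stratum destroys surjectivity (Proposition~\ref{prop:maximal}). The regularity of $\N$ cannot be dropped either, nor can $\Q$ be replaced by $\Z$.

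We now describe the proofs. The main step is to show that every rank stratum has compactly supported cohomology in even degrees only. The strata are in general not paved by affine spaces. Instead we resolve their cohomology by a Koszul complex, which is exact because it is short enough. As in \cite{BC}, the Fourier transform brings the problem into Springer theory. Our use of exterior powers was suggested by their role in the work of Trinh \cite{Tr} and Bezrukavnikov--Tolmachov \cite{BT} on link homology. Surjectivity then reduces the presentation to a single rank condition, as in the treatment of Schubert varieties by Reiner, Woo and Yong \cite{RWY}. There we follow the method of \cite{AHHM}, localization combined with Hilbert series, after rewriting the corners of $(f_{i,j})$ as Hankel matrices. We leave open the problem of finding an analogue of Theorem A for isotropic flags.

Section~\ref{sec:background} contains the background, and Section~\ref{sec:statement} states the equivariant form of Theorem A. Its proof occupies Sections~\ref{sec:f}--\ref{sec:proofA}. We prove Theorem B in Section~\ref{sec:proofB} and give the counterexamples in Section~\ref{sec:limits}.

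\section{Background and preliminaries}\label{sec:background}

\subsection{The setup}\label{sub:setup}
Cohomology has rational coefficients unless we say otherwise. For an evenly graded vector space $M$ we put $\Hilb M=\sum_k(\dim M^{2k})q^k$. Outside Sections~\ref{sub:sheaves} and~\ref{sec:proofB} we take $G=\mathrm{GL}(n,\C)$, with $B$ upper triangular and $T$ diagonal. We write $\C^j=\langle e_1,\dots,e_j\rangle$, and $\N e_1=0$, $\N e_k=e_{k-1}$.

The group $S=\{\mathrm{diag}(g,g^2,\dots,g^n)\mid g\in\C^*\}$ rescales $\N$, so it preserves each $\Hess(\N,Z)$. Its fixed points in $\Fl$ are the flags $V_j=\langle e_{w(1)},\dots,e_{w(j)}\rangle$, $w\in\Sn$. We abbreviate $w[j]=\{w(1),\dots,w(j)\}$. There is a surjection
\[
\Q[x,t]:=\Q[x_1,\dots,x_n,t]\to H_S^*(\Fl),\qquad x_k\mapsto c_1^S(V_k/V_{k-1}),
\]
where $H^*_S(\mathrm{pt})=\Q[t]$ and all variables have cohomological degree $2$. The restriction $f(w)$ of a polynomial $f$ to the fixed point $w$ is obtained by setting $x_k=w(k)t$. If a closed $S$-stable subvariety $Y$ has no odd cohomology, then $H_S^*(Y)$ is free over $\Q[t]$, it injects into $\bigoplus_{w\in Y^S}\Q[t]$, and $H^*(Y)=H_S^*(Y)/(t)$. See \cite[Section 2]{AHHM}.

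\subsection{The stratification by rook placements}
For $A\in\g$ and $0\le j\le i\le n$, put $\rk_{i,j}(A)=\dim(\C^i+A\C^j)-i$. This number is unchanged if we multiply $A$ on either side by an element of $B$, or add an element of $\bb$.

A \textbf{rook placement} is a set $\pi$ of positions $(a,b)$ with $n\ge a>b\ge1$, no two in the same row or column. We put
\[
\pi_{i,j}=\#\{(a,b)\in\pi\mid a>i,\ b\le j\},\qquad c_k=\#\{(a,b)\in\pi\mid b<k<a\},
\]
and let $J=J(\pi)\subset[n]$ be the set of columns without a rook.

Given $A$, let $L_{a,j}=\C^a+A\C^{j-1}$ for $a\ge j$. For each column $j$, take the least $a\ge j$ with $Ae_j\in L_{a,j}$, and put a rook at $(a,j)$ if $a>j$. Call the resulting set $\pi(A)$. If $(a,b)\in\pi(A)$, then $e_a\in\C^{a-1}+A\C^b$, so $L_{a,j}=L_{a-1,j}$ for $b<j<a$. Hence $\pi(A)$ is a rook placement. The difference $\rk_{i,j}(A)-\rk_{i,j-1}(A)$ is $1$ if column $j$ has a rook in a row $a>i$, and $0$ otherwise. Therefore $\rk_{i,j}(A)=\pi(A)_{i,j}$, and these numbers determine $\pi(A)$. Put
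\[
O_\pi=\{A\in\g\mid\pi(A)=\pi\},\qquad d_\pi=\dim O_\pi-\dim\bb,\qquad Y_\pi=\{gB\mid g^{-1}\N g\in O_\pi\}.
\]
We call the locally closed sets $Y_\pi$ the \textbf{strata}. Each $\Hess(\N,r)$ is a closed union of strata. If the strata are listed in order of increasing $\sum_{j\le i}\pi_{i,j}$, then every initial segment has closed union, by semicontinuity of rank.

For $I\subset[n]$, let $O_\pi^I=\{A\in O_\pi\mid Ae_k=0\text{ for }k\in I\}$. Let $T$ act by conjugation, and write $H_T^*(\mathrm{pt})=\Q[t_1,\dots,t_n]$.

\begin{lemma}\label{lem:columns}
\textup{(1)} The variety $O_\pi^I$ is empty unless $I\subset J$. If $I\subset J$, it is smooth of codimension $\sum_{k\in I}(k+c_k)$ in $O_\pi$, and $H_T^*(O_\pi^I)$ is free over $\Q[t_k\mid k\in J]$ with basis $\{1\}$.

\textup{(2)} Viewing $w\in\Sn$ as the matrix $e_k\mapsto e_{w(k)}$, we have
\[
\sum_{w\in\Sn\cap O_\pi}q^{\ell(w)}=q^{d_\pi}\prod_{k\in J}(1+q^{-1}+\dots+q^{-c_k}).
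\]
\end{lemma}

\begin{proof}
Build $A\in O_\pi$ column by column. The first $j-1$ columns determine the spaces $L_{a,j}$, which have constant dimension $a+\pi_{a,j-1}$. If $j\in J$, the condition on the next column is $Ae_j\in L_{j,j}$, and $\dim L_{j,j}=j+c_j$. If $(a,j)\in\pi$, then $L_{a,j}=L_{a-1,j}\oplus\C e_a$, and the condition is $Ae_j\in L_{a-1,j}+\theta_{a,j}e_a$ with $\theta_{a,j}\in\C^*$. Such a column is nonzero.

This gives the emptiness, smoothness and codimension statements. It also shows that, for $I\subset J$, the map $\theta\colon O_\pi^I\to(\C^*)^\pi$ is a composite of $T$-equivariant affine space bundles, where $\theta_{a,j}$ has weight $t_a-t_j$. These weights and the $t_k$ with $k\in J$ form a basis of the character lattice. Hence $H_T^*(O_\pi^I)=\Q[t_1,\dots,t_n]/(t_a-t_j\mid(a,j)\in\pi)$, which proves (1).

For (2), count the invertible matrices of $O_\pi$ over a field with $q$ elements in the same way. A column with a rook is automatically independent of the earlier ones. For $j\in J$ there are $q^{j+c_j}-q^{j-1}$ choices. The total is
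\[
q^{\dim O_\pi}(1-q^{-1})^{n-|J|}\prod_{k\in J}(1-q^{-c_k-1}).
\]
By the Bruhat decomposition it also equals $q^{\dim\bb}(1-q^{-1})^n\sum_{w\in\Sn\cap O_\pi}q^{\ell(w)}$.
\end{proof}

\subsection{Sheaves on the Lie algebra}\label{sub:sheaves}
Here $G$ is any connected reductive group with connected center. Sheaves have complex coefficients, which does not affect our conclusions about rational cohomology. We work in $G$-equivariant bounded derived categories of constructible complexes, and all functors are derived. We write $\Hom^*(K,K')=\bigoplus_k\Hom(K,K'[k])$. Identify $\g$ with $\g^*$ by an invariant form, the trace form for $\mathrm{GL}(n,\C)$. Let $\mathcal N$, $\g^{\rm reg}$ and $\g^{\rm rs}$ be the sets of nilpotent, regular and regular semisimple elements.

We use the following known facts. For (F1)--(F3) see \cite[Chapters 6 and 8]{Ac}, \cite[Section 2]{AHJR} and \cite{L84,L87,Mi}. For (F4) see also \cite{L88} and \cite[Section 3]{PV}.

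\begin{itemize}
\item[(F1)] The Fourier--Sato transform $\F$ is an equivalence between conic complexes on an equivariant vector bundle $\mathcal V$ and on its dual. It is exact for the perverse $t$-structure. It commutes with proper direct image along the base, and with Verdier duality $\mathbb D$ up to the antipodal map. For a subbundle $\mathcal V'$, it sends the constant sheaf on $\mathcal V'$ to a shift of the constant sheaf on $(\mathcal V')^\perp$. It sends complexes pulled back from $\mathcal V/\mathcal V'$ to complexes supported on $(\mathcal V')^\perp$.
\item[(F2)] Let $\mu\colon G\times_B\bb\to\g$ be the Grothendieck--Springer map. Over $\g^{\rm reg}$ it is the base change of $\mathfrak t\to\mathfrak t/W$, and the resulting action of $W$ extends to $\G:=\mu_*\C$. For a representation $E$ of $W$ we put $\G_E=(\G\otimes E)^W$. If $E$ is irreducible, $\G_E[\dim\g]$ is a simple perverse sheaf.
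\item[(F3)] Let $\D$ be the triangulated category of conic complexes $K$ on $\g$ with $\F K$ supported on $\mathcal N$. Its perverse objects are semisimple. The simple ones are the simple summands of the perverse sheaves parabolically induced from $\C_{\mathfrak z(\mathfrak l)}[\dim\mathfrak z(\mathfrak l)]\boxtimes IC(\mathcal O,\mathcal E)$. Here $\mathfrak l$ is a Levi subalgebra with center $\mathfrak z(\mathfrak l)$, and $\mathcal E$ is a cuspidal local system on a nilpotent orbit $\mathcal O\subset\mathfrak l$. The case $\mathfrak l=\mathfrak t$ gives the $\G_E[\dim\g]$.
\item[(F4)] Let $G=\mathrm{GL}(n,\C)$. Then only $\mathfrak l=\mathfrak t$ occurs in (F3), so the $\G_E$ generate $\D$. We have
\[
\A:=\Hom^*(\G,\G)\cong\C[y_1,\dots,y_n]\rtimes\Sn,\qquad\deg y_k=2.
\]
Up to shifts, $E\mapsto\F\G_E$ takes the trivial representation to $\C_{\{0\}}$, the sign representation to $\C_{\mathcal N}$, and induction from Young subgroups to parabolic induction.
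\end{itemize}

For linear $Z$ the next lemma is the observation used in \cite[Section 3]{BC}.

\begin{lemma}\label{lem:inD}
Let $Z\subset\g$ be locally closed, stable under $\C^*$ and $\Ad(B)$, and such that $Z+\bb=Z$. Let $\mu_Z\colon G\times_BZ\to\g$ be the action map. Then $\mu_{Z!}\C\in\D$.
\end{lemma}

\begin{proof}
The constant sheaf on $G\times_BZ$, extended by zero to $G\times_B\g=G/B\times\g$, is pulled back from $G\times_B(\g/\bb)$. Its Fourier transform is therefore supported on $G\times_B\bb^\perp$, which projects to $\mathcal N$. Now push forward to $\g$ and use (F1).
\end{proof}

\begin{lemma}\label{lem:regular}
For $K\in\D$ there are representations $E^k(K)$ of $W$ such that the ordinary cohomology sheaves of $K$ satisfy $\mathcal H^k(K)\cong\G_{E^k(K)}$ on $\g^{\rm reg}$. Moreover,
\[
H^k(K_\N)\cong E^k(K)^W\qquad\text{and}\qquad E^k\big((\mathbb DK)[-2\dim\g]\big)\cong E^{-k}(K)^*,
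\]
where $K_\N$ is the stalk at a regular nilpotent element.
\end{lemma}

\begin{proof}
Suppose $\mathfrak l\ne\mathfrak t$ in (F3). Levi subgroups of $G$ have connected center. So the only irreducible equivariant local system on the regular nilpotent orbit of $\mathfrak l$ is the constant one, and it is not cuspidal. Thus $\mathcal O$ is not regular, and each element of $\mathfrak z(\mathfrak l)+\overline{\mathcal O}$ lies in infinitely many Borel subalgebras of $\mathfrak l$. Each point in the support of the induced complex then lies in infinitely many Borel subalgebras of $\g$. So this complex vanishes on $\g^{\rm reg}$.

By (F3), each perverse cohomology sheaf of $K$ therefore agrees on $\g^{\rm reg}$ with some $\G_E[\dim\g]$. Since $\mu$ is finite there, $\G_E$ is a sheaf in degree $0$ on $\g^{\rm reg}$. Hence the perverse truncations of $K|_{\g^{\rm reg}}$ are its ordinary truncations, reindexed. This proves the first claim. The stalk formula holds because $\mu^{-1}(\N)$ is one point. The last formula is Verdier duality on the manifold $\g^{\rm rs}$, where $\mathcal H^k(K)$ is the local system with monodromy $E^k(K)$.
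\end{proof}

\section{Statement of Theorem~\ref{thm:equivariant}, the equivariant form of Theorem A}\label{sec:statement}

Following \cite[Section 3]{AHHM}, define $f_{i,j}\in\Q[x,t]$ by $f_{i,0}=0$ and
\begin{equation}\label{eq:recursion}
f_{j,j}=\sum_{k=1}^j(x_k-kt),\qquad f_{i,j}=f_{i-1,j-1}+(x_j-x_i-t)f_{i-1,j}\quad(i>j\ge1).
\end{equation}
Let $F^{i,j}=(f_{a,b})_{i\le a\le n,\ 1\le b\le j}$. For a rank array $r$, let $I_r\subset\Q[x,t]$ be generated by the minors of size $r_{i,j}+1$ of $F^{i,j}$, for all $j\le i$.

\begin{theorem}\label{thm:equivariant}
Let $Y\subset\Fl$ be a closed union of strata. Then $Y$ has no odd cohomology, and the map $\Q[x,t]\to H_S^*(Y)$ is surjective. For every rank array $r$ it induces an isomorphism
\[
H_S^*(\Hess(\N,r))\cong\Q[x,t]/I_r.
\]
For a finite union of loci $\Hess(\N,r)$, the kernel is the intersection of the corresponding ideals $I_r$.
\end{theorem}

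\section{Properties of the $f_{i,j}$ and their minors}\label{sec:f}

In this section we express $f_{i,j}$ as a residue. For $0\le j\le i\le n$ and $\phi\in\Q[x,t][z]$, put
\[
\rho_{i,j}=(z-t)\frac{\prod_{\ell\le i}(z-x_\ell-t)}{\prod_{k\le j}(z-x_k)},\qquad
\lambda_{i,j}(\phi)=-\frac1t\,[z^{-1}]\,\phi\rho_{i,j}.
\]
Here $[z^{-1}]$ is the coefficient of $z^{-1}$ in the expansion at infinity. At $t=0$ the function $\rho_{i,j}$ is a polynomial, so $\lambda_{i,j}(\phi)\in\Q[x,t]$. For $w\in\Sn$ put
\[
D_{i,j}(w)=\{a\in w[j]\mid a\ge2,\ a-1\notin w[i]\}.
\]
The flag $w$ satisfies $\dim(V_i+\N V_j)=i+|D_{i,j}(w)|$.

\begin{lemma}\label{lem:residue}
\textup{(1)} $f_{i,j}=\lambda_{i,j}(1)$.

\textup{(2)} At $t=0$ we have $\lambda_{i,j}(z^k)=\sum_{b\le j}x_b^{k+1}\prod_{\ell=j+1}^i(x_b-x_\ell)$. In particular $f_{i,j}|_{t=0}=\check f_{i,j}$.

\textup{(3)} For each $w$ there are nonzero $\kappa_a\in\Q(t)$ such that $\lambda_{i,j}(z^k)(w)=\sum_{a\in D_{i,j}(w)}\kappa_a(at)^k$ for all $k\ge0$.
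\end{lemma}

\begin{proof}
Write
\[
\rho_{i,j}=(z-t)\prod_{\ell=j+1}^i(z-x_\ell-t)\prod_{k\le j}\Big(1-\frac t{z-x_k}\Big).
\]
For $i=j$ the coefficient of $z^{-1}$ is $-t\sum_{k\le j}x_k+\binom j2t^2+jt^2=-tf_{j,j}$. Also $\rho_{i,0}$ is a polynomial, and for $i>j\ge1$ we have
\[
\rho_{i,j}=(z-x_i-t)\rho_{i-1,j}=\rho_{i-1,j-1}+(x_j-x_i-t)\rho_{i-1,j}.
\]
Comparison with \eqref{eq:recursion} gives (1). Modulo polynomials in $z$, the coefficient of $t$ in $\rho_{i,j}$ is
\[
-z\prod_{\ell=j+1}^i(z-x_\ell)\sum_{b\le j}\frac1{z-x_b}.
\]
This gives (2). At the fixed point $w$, the poles of $\rho_{i,j}$ are simple and lie exactly at $z=at$ for $a\in D_{i,j}(w)$. The residue theorem gives (3).
\end{proof}

Let $\mathsf H^{i,j}$ be the infinite Hankel matrix $(\lambda_{i,j}(z^{k+l}))_{k,l\ge0}$.

\begin{lemma}\label{lem:hankel}
\textup{(1)} The kernel of $\Q[x,t]\to H_S^*(\Fl)$ is $(f_{n,1},\dots,f_{n,n})$.

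\textup{(2)} The minors of size $s$ of $F^{i,j}$ and of $\mathsf H^{i,j}$ generate the same ideal of $H_S^*(\Fl)$.
\end{lemma}

\begin{proof}
Put $u_a=\prod_{\ell=i+1}^a(z-x_\ell-t)$ for $i\le a\le n$, and $v_b=\prod_{k=b+1}^j(z-x_k)$ for $0\le b\le j$. Then $u_av_b\rho_{i,j}=\rho_{a,b}$, so
\begin{equation}\label{eq:gram}
\lambda_{i,j}(u_av_b)=f_{a,b}.
\end{equation}
Since $D_{n,j}(w)$ is always empty, all values of $\lambda_{n,j}$ vanish in $H_S^*(\Fl)$.

Take $i=j=n$. By \eqref{eq:gram}, the $f_{n,b}$ generate the same ideal as the $\lambda_{n,n}(z^k)$ with $0\le k<n$. These lie in the kernel. Modulo $t$ they are the first $n$ power sums, which generate the relations of $H^*(\Fl)$. As $H_S^*(\Fl)$ is free over $\Q[t]$, Nakayama's lemma gives (1).

For (2), consider the bilinear form $\lambda_{i,j}(\phi\psi)$ on $H_S^*(\Fl)[z]$. In the monomial basis its matrix is $\mathsf H^{i,j}$. It vanishes if $u_n$ divides $\phi$ or $v_0$ divides $\psi$. So in the bases $u_i,\dots,u_n,zu_n,z^2u_n,\dots$ and $v_j,\dots,v_0,zv_0,z^2v_0,\dots$ its matrix is $F^{i,j}$, with columns reversed and bordered by zeros. Ideals of minors do not depend on the bases.
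\end{proof}

\section{First part of the proof of Theorem~\ref{thm:equivariant}: surjectivity}\label{sec:surj}

Our goal is to compute $H_c^*(Y_\pi)$, and we use complex coefficients to do so. For $K\in\D$, let $M(K)=\Hom^*(\G,K)$. This is a graded right $\A$-module. It is finitely generated, because $\A$ is noetherian and the $\G_E$ generate $\D$. The stalk $H^*(\G_\N)=\C$ is the left $\A$-module on which $\Sn$ acts trivially and each $y_k$ acts by zero.

Let $\Lambda^p$ be the $p$-th exterior power of $\langle y_1,\dots,y_n\rangle$, placed in degree $2p$. The Koszul complex $\A\otimes_{\C\Sn}\Lambda^\bullet$ is a projective resolution of $\C$. Hence $\Tor^\A_p(M(K),\C)$ is the homology of a complex with terms
\[
C_p(K):=M(K)\otimes_{\C\Sn}\Lambda^p,
\]
and this complex is functorial in $K$.

\begin{lemma}\label{lem:koszul}
Let $K\in\D$, let $P$ be a polynomial ring in $d$ variables of degree $2$, and let $P\to\Hom^*(K,K)$ be a graded algebra map. Suppose that each $C_p(K)$ is a finitely generated free $P$-module, and that $C_p(K)=0$ for $p>d$. Then $C_\bullet(K)$ is a resolution of $H^*(K_\N)$.
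\end{lemma}

\begin{proof}
The algebra $\A$ has finite global dimension. So $M(K)$ has a finite resolution by finitely generated projectives, and the homology of $C_\bullet(K)$ is finite-dimensional. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, a complex $C_d\to\dots\to C_0$ of finitely generated graded free $P$-modules with finite-dimensional homology has homology only at $C_0$. Thus
\begin{equation}\label{eq:tor}
\Tor_p^\A(M(K),\C)=0\quad\text{for all }p>0.
\end{equation}

It remains to show, for every $K\in\D$ satisfying \eqref{eq:tor}, that the evaluation map $\epsilon_K\colon M(K)\otimes_\A\C\to H^*(K_\N)$ is bijective. This is clear for finite sums $L$ of shifts of the $\G_E$. Every finitely generated graded projective $\A$-module has the form $M(L)$ for such an $L$, and every homomorphism $M(L)\to M(K)$ comes from a morphism $L\to K$. So we can choose a triangle $K'\to L\to K$ in which $M(L)\to M(K)$ is a projective cover. Then
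\[
0\to M(K')\to M(L)\to M(K)\to0
\]
is exact. We induct on the projective dimension of $M(K)$. If it is zero, then $M(K')=0$, so $K'=0$ because the $\G_E$ generate $\D$. Otherwise $K'$ satisfies \eqref{eq:tor}, and $\epsilon_{K'}$ is bijective by induction. The displayed sequence stays exact after applying $-\otimes_\A\C$. Hence $H^*(K'_\N)\to H^*(L_\N)$ is injective, its cokernel is $H^*(K_\N)$, and $\epsilon_K$ is bijective.
\end{proof}

Next we describe $C_p(K)$ geometrically. Let $Gr_p$ be the Grassmannian of $p$-planes in $\C^n$, and let
\[
\nu_p\colon\{(A,U)\in\g\times Gr_p\mid AU=0\}\to\g
\]
be the projection.

\begin{lemma}\label{lem:test}
For $K\in\D$ there is a natural isomorphism $C_p(K)\cong\Hom^*(\nu_{p*}\C,K)$, up to a shift of degrees which depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
Since $\Lambda^p$ is self-dual, $C_p(K)$ is a shift of $\Hom^*(\G_{\Lambda^p},K)$. The representation $\Lambda^p$ is induced from $\mathrm{sign}\boxtimes\mathrm{triv}$ of $\mathfrak S_p\times\mathfrak S_{n-p}$. By (F4), $\F\G_{\Lambda^p}$ is therefore a shift of the direct image of the constant sheaf on
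\[
\{(A,U)\in\mathcal N\times Gr_p\mid\im A\subset U\}.
\]
By (F1), $\F\nu_{p*}\C$ is a shift of the direct image of the constant sheaf on $\{(A,U)\in\g\times Gr_p\mid\im A\subset U\}$. By proper base change, its restriction to $\mathcal N$ is a shift of $\F\G_{\Lambda^p}$. As $\F K$ is supported on $\mathcal N$, the lemma follows by adjunction.
\end{proof}

\begin{proposition}\label{prop:strata}
For every rook placement $\pi$, the cohomology $H_c^*(Y_\pi)$ vanishes in odd degrees, and
\[
\Hilb H_c^*(Y_\pi)=\sum_{w\in\Sn\cap O_\pi}q^{\ell(w)}.
\]
\end{proposition}

\begin{proof}
Write $O=O_\pi$, $K_!=\mu_{O!}\C$ and $K=\mu_{O*}\C$. The variety $G\times_BO$ is smooth of dimension $n^2+d_\pi$, so $K\cong(\mathbb DK_!)[-2n^2-2d_\pi]$. Both complexes lie in $\D$, by Lemma~\ref{lem:inD} and (F1). The stalk of $K_!$ at $\N$ computes $H_c^*(Y_\pi)$, so Lemma~\ref{lem:regular} gives
\begin{equation}\label{eq:dual}
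\dim H_c^{2d_\pi-k}(Y_\pi)=\dim H^k(K_\N).
\end{equation}
The ring $P=\C[t_k\mid k\in J]$ acts on $K$ through $H_G^*(G\times_BO)=H_T^*(O)$. We check the hypotheses of Lemma~\ref{lem:koszul}.

Let $O^{(p)}=\{(A,U)\in O\times Gr_p\mid AU=0\}$, with dualizing complex $\omega$. Since $O$ is smooth, adjunction and proper base change give $P$-linear isomorphisms
\[
\Hom^*(\nu_{p*}\C,K)\cong\Hom^*(\mu_O^*\nu_{p*}\C,\C)\cong H_T^*(O^{(p)},\omega[-2\dim O]).
\]
The right side is equivariant Borel--Moore homology, and we compute it by filtering $Gr_p$ by Schubert cells. For $I\subset[n]$ with $|I|=p$, the cell $\Sigma_I=B\cdot\langle e_k\mid k\in I\rangle$ has dimension $\sum_{k\in I}k-\binom{p+1}2$. A unipotent subgroup of $B$ normalized by $T$ acts simply transitively on $\Sigma_I$. So the part of $O^{(p)}$ over $\Sigma_I$ is $T$-equivariantly isomorphic to $\Sigma_I\times O^I$.

By Lemma~\ref{lem:columns}(1), this part is empty unless $I\subset J$. If $I\subset J$, it is smooth and contributes a free $P$-module of rank one, generated in degree
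\[
2(\dim O-\dim O^I-\dim\Sigma_I)=2\sum_{k\in I}c_k+p(p+1).
\]
All degrees are even, so the long exact sequences of the filtration break into short exact sequences. By Lemma~\ref{lem:test}, $C_p(K)$ is free over $P$, with one generator for each $p$-subset $I$ of $J$. In particular $C_p(K)=0$ for $p>|J|$, and Lemma~\ref{lem:koszul} applies.

To find the shift in Lemma~\ref{lem:test}, take $\pi=\emptyset$. Then $K=\G$, all $c_k$ vanish, and $C_p(\G)=\C[y]\otimes\Lambda^p$ starts in degree $2p$. So for any $\pi$ the generator of $C_p(K)$ indexed by $I$ has degree $2\sum_{k\in I}(c_k+1)$. It follows that $H^*(K_\N)$ is evenly graded, and
\[
\Hilb H^*(K_\N)=\sum_p(-1)^p\Hilb C_p(K)=\prod_{k\in J}\frac{1-q^{c_k+1}}{1-q}.
\]
Now apply \eqref{eq:dual} and Lemma~\ref{lem:columns}(2).
\end{proof}

\begin{corollary}\label{cor:surj}
Let $Y$ be a closed union of strata. Then $Y$ has no odd cohomology, and $\Hilb H^*(Y)=\sum_{Y_\pi\subset Y}\Hilb H_c^*(Y_\pi)$. The maps $H^*(\Fl)\to H^*(Y)$ and $\Q[x,t]\to H_S^*(Y)$ are surjective. The kernel of the latter is
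\[
\I(Y):=\{f\in\Q[x,t]\mid f(w)=0\text{ for all }w\in Y^S\}.
\]
\end{corollary}

\begin{proof}
Both $Y$ and $\Fl\setminus Y$ are filtered by closed subsets whose successive differences are strata. By Proposition~\ref{prop:strata}, both have compactly supported cohomology in even degrees only, and the Hilbert series add. The cokernel of $H^{2k}(\Fl)\to H^{2k}(Y)$ embeds in $H_c^{2k+1}(\Fl\setminus Y)=0$. The equivariant statements follow from Section~\ref{sub:setup} and Nakayama's lemma.
\end{proof}

\section{Hilbert series for a single rank condition}\label{sec:hilbert}

Fix $1\le j\le i\le n$, and write $D(w)=D_{i,j}(w)$. In this section ``degree'' means polynomial degree, which is half the cohomological degree.

\begin{proposition}\label{prop:single}
Let $s\ge1$. A class in $H_S^*(\Fl)$ vanishes at all $w$ with $|D(w)|<s$ if and only if it lies in the ideal generated by the minors of size $s$ of $\mathsf H^{i,j}$.
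\end{proposition}

Let $R\subset H_S^*(\Fl)$ be the equivariant cohomology ring of the variety of pairs $V_j\subset V_i$. It contains the entries of $\mathsf H^{i,j}$. We view it as a ring of $\Q[t]$-valued functions on the set $\Omega$ of pairs $(w[j],w[i])$. For $0\le s\le\min(j,n-i)$, let $\Omega_s\subset\Omega$ be the subset where $|D(w)|=s$, and put
\[
P_s(q)=\binom{i}{j-s}_q\binom{n-i}{s}_q\binom{n-j}{i-j}_q.
\]
The sets $\Omega_s$ partition $\Omega$. The $q$-Vandermonde identity gives
\begin{equation}\label{eq:vandermonde}
\sum_sq^{s(i-j+s)}P_s(q)=\binom nj_q\binom{n-j}{i-j}_q=(1-q)\Hilb R.
\end{equation}

To a point of $\Omega_s$ we attach the four sets
\[
A_1=w[j]\setminus D(w),\quad A_2=w[i]\setminus w[j],\quad A_3=D(w),\quad A_4=[n]\setminus\big(w[i]\cup(D(w)-1)\big).
\]
Their sizes are $j-s$, $i-j$, $s$ and $n-i-s$, and
\begin{equation}\label{eq:partition}
[n]=A_1\sqcup A_2\sqcup A_3\sqcup(A_3-1)\sqcup A_4.
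\end{equation}
Take four groups of variables $\Xi_1,\dots,\Xi_4$ of these sizes, and let $\Gamma$ be the ring of polynomials symmetric in each group. Substituting $tA_l$ for $\Xi_l$ maps $\Gamma[t]$ to the ring of $\Q[t]$-valued functions on $\Omega_s$. Let $R_s$ be the image. Considering the power sums $\mathsf p_k$, we see that $R_s$ is generated by the restriction of $R$ together with the symmetric polynomials in $tD(w)$.

\begin{lemma}\label{lem:Rs}
$\Hilb R_s=P_s(q)/(1-q)$.
\end{lemma}

\begin{proof}
We claim that the surjection $\Gamma\to R_s/tR_s$ kills the polynomials
\begin{align}
&\mathsf p_k(\Xi_1)+\mathsf p_k(\Xi_2)+2\mathsf p_k(\Xi_3)+\mathsf p_k(\Xi_4)&&(1\le k\le n-j),\label{eq:rel1}\\
&\sum_{\xi\in\Xi_1}\xi^{k+1}\prod_{\eta\in\Xi_2\cup\Xi_3}(\xi-\eta)&&(0\le k<j-s).\label{eq:rel2}
\end{align}
For \eqref{eq:rel1}, sum $(at)^k$ over the two sides of \eqref{eq:partition} and reduce modulo $tR_s$. For \eqref{eq:rel2}, represent each point of $\Omega_s$ by a permutation $w$ with $w[j-s]=A_1$. Then $D_{i,j-s}(w)$ is empty, so $\lambda_{i,j-s}(z^k)$ vanishes at $w$. This polynomial is symmetric in $x_1,\dots,x_{j-s}$ and in $x_{j-s+1},\dots,x_i$. It thus defines an element of the kernel of $\Gamma[t]\to R_s$, and this element reduces to \eqref{eq:rel2} by Lemma~\ref{lem:residue}(2).

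Consider a common complex zero of these polynomials. The variables of $\Xi_1$ take at most $j-s$ distinct values. Collecting equal values in \eqref{eq:rel2} gives a Vandermonde system, which shows that each of them is zero or is also a value of a variable in $\Xi_2\cup\Xi_3$. So the four groups together take at most $|\Xi_2|+|\Xi_3|+|\Xi_4|=n-j$ distinct nonzero values. Each occurs in \eqref{eq:rel1} with a positive total coefficient. A second Vandermonde argument shows that there are none.

We have $n-s$ homogeneous elements with no nontrivial common zero in $\Gamma$, which is a polynomial ring on $n-s$ generators. They therefore form a regular sequence. Their degrees are $1,\dots,n-j$ and $i-j+s+1,\dots,i$, so the quotient has Hilbert series $P_s(q)$. Hence $\Hilb(R_s/tR_s)\le P_s(q)$ coefficientwise.

On the other hand, $R_s$ is a submodule of a free $\Q[t]$-module of rank $|\Omega_s|$, and it is a subalgebra which separates the points of $\Omega_s$. So it is free of rank $|\Omega_s|$, and
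\[
|\Omega_s|=\dim R_s/tR_s\le P_s(1).
\]
By \eqref{eq:vandermonde}, both sides sum over $s$ to $|\Omega|$. Equality therefore holds for each $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Let $\mathfrak a_s\subset R$ be the ideal generated by the minors of size $s$ of $\mathsf H^{i,j}$, with $\mathfrak a_0=R$. Let $\mathfrak k_s\subset R$ be the ideal of functions vanishing on $\Omega_{s'}$ for all $s'<s$. By Lemma~\ref{lem:residue}(3), the value of $\mathsf H^{i,j}$ at $w$ factors as
\[
\big((at)^k\big)_{k,a}\cdot\mathrm{diag}(\kappa_a)\cdot\big((at)^l\big)_{a,l},\qquad a\in D(w).
\]
Its rank is at most $|D(w)|$, so $\mathfrak a_s\subset\mathfrak k_s$.

Let $\delta_s$ be the minor on the first $s$ rows and columns. It has degree $s(i-j+s)$. On $\Omega_s$ it equals $\prod_a\kappa_a$ times the square of a Vandermonde determinant, so it is nowhere zero there. On $\Omega_s$, the minors on the first $s$ columns and arbitrary rows are the products of $\delta_s$ with all the Schur polynomials in $tD(w)$. Hence the restriction of $\mathfrak a_s$ to $\Omega_s$ contains $\delta_sR_s$.

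Restriction to $\Omega_s$ is injective on $\mathfrak k_s/\mathfrak k_{s+1}$. So Lemma~\ref{lem:Rs} gives the coefficientwise inequalities
\[
\Hilb(\mathfrak k_s/\mathfrak k_{s+1})\ \ge\ \Hilb\big((\mathfrak a_s+\mathfrak k_{s+1})/\mathfrak k_{s+1}\big)\ \ge\ \frac{q^{s(i-j+s)}P_s(q)}{1-q}.
\]
Both outer terms sum over $s$ to $\Hilb R$, by \eqref{eq:vandermonde}. Thus $\mathfrak k_s=\mathfrak a_s+\mathfrak k_{s+1}$. Since $\mathfrak a_{s+1}\subset\mathfrak a_s$, and $\mathfrak k_s=0$ for $s>\min(j,n-i)$, descending induction gives $\mathfrak k_s=\mathfrak a_s$ for all $s$.

Finally, by the Leray--Hirsch theorem, $H_S^*(\Fl)$ has an $R$-basis which restricts to a $\Q[t]$-basis of the equivariant cohomology of the fiber over each point of $\Omega$. A class vanishes at all fixed points of such a fiber if and only if its coefficients vanish at that point of $\Omega$. So the classes vanishing at all $w$ with $|D(w)|<s$ form the ideal $\mathfrak k_sH_S^*(\Fl)=\mathfrak a_sH_S^*(\Fl)$.
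\end{proof}

\section{Second part of the proof of Theorem~\ref{thm:equivariant}, and proof of Theorem A}\label{sec:proofA}

Surjectivity for unions allows us to impose the rank conditions one at a time.

\begin{lemma}\label{lem:MV}
If $Y$ and $Y'$ are closed unions of strata, then $\I(Y\cap Y')=\I(Y)+\I(Y')$.
\end{lemma}

\begin{proof}
Let $f\in\I(Y\cap Y')$. By Corollary~\ref{cor:surj}, $f$ vanishes in $H_S^*(Y\cap Y')$. By the Mayer--Vietoris sequence, $(f,0)\in H_S^*(Y)\oplus H_S^*(Y')$ comes from a class on $Y\cup Y'$. By Corollary~\ref{cor:surj} again, this class is represented by a polynomial $g$. Then $f-g\in\I(Y)$ and $g\in\I(Y')$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
The first assertion is part of Corollary~\ref{cor:surj}. Let $Y^{i,j}$ be the locus defined by the single condition $\dim(V_i+\N V_j)\le i+r_{i,j}$. By Proposition~\ref{prop:single} and Lemma~\ref{lem:hankel}, the ideal $\I(Y^{i,j})$ is generated by $f_{n,1},\dots,f_{n,n}$ and the minors of size $r_{i,j}+1$ of $F^{i,j}$. The $f_{n,b}$ lie in $I_r$ because $r_{n,n}=0$. So Lemma~\ref{lem:MV} gives
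\[
\I(\Hess(\N,r))=\sum_{j\le i}\I(Y^{i,j})=I_r.
\]
The last assertion holds because $\I(Y\cup Y')=\I(Y)\cap\I(Y')$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem A]
Set $t=0$ in Theorem~\ref{thm:equivariant}. By Lemma~\ref{lem:residue}(2), the ideal $I_r$ becomes $\check I_r$. The Betti numbers follow from Proposition~\ref{prop:strata} and Corollary~\ref{cor:surj}, since $\rk_{i,j}(w)=\#\{k\le j\mid w(k)>i\}$.
\end{proof}

\section{Proof of Theorem B}\label{sec:proofB}

The center of $\g$ lies in $\bb$, so we may replace $G$ by its adjoint group and use Section~\ref{sub:sheaves}. As $Z$ is closed, $\mu_Z$ is proper. Hence $\mathcal R=\bigoplus_k\mathcal H^k(\mu_{Z*}\Q)$ is a sheaf of graded $H^*(G/B)$-algebras whose stalk at $X$ is $H^*(\Hess(X,Z))$. By Lemmas~\ref{lem:inD} and~\ref{lem:regular}, there is a graded representation $E$ of $W$ with $\mathcal R\otimes\C\cong\G_E$ on $\g^{\rm reg}$.

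By (F2), the sections of $\G_E$ over an open set $U\subset\g^{\rm reg}$ are the locally constant $W$-equivariant maps $\mu^{-1}(U)\to E$. Over $\g^{\rm rs}$ the map $\mu$ is a Galois covering with group $W$. So $\mathcal R$ is a local system of algebras there, with monodromy factoring through $W$.

Let $X$ be regular. The fiber $\mu^{-1}(X)$ is a single $W$-orbit, and it contains a point $\tilde X$ with stabilizer $W_X$. For suitable arbitrarily small neighborhoods $U$ of $X$, each component of $\mu^{-1}(U)$ contains exactly one point of this orbit. Therefore $\G_E(U)=(\G_E)_X=E^{W_X}$. Choose $\Ss\in U\cap\g^{\rm rs}$, with a lift in the component of $\tilde X$. Restriction to the stalk at $\Ss$ is then the inclusion $E^{W_X}\subset E$.

Thus the algebra homomorphism
\[
H^*(\Hess(X,Z))\cong\mathcal R(U)\to H^*(\Hess(\Ss,Z))
\]
is injective with image the $W_X$-invariants, since this holds after tensoring with $\C$. Parallel transport gives the same for every regular semisimple $\Ss$. For $X=\N$ we have $W_X=W$, which gives the last assertion. \qed

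\section{The limits of Theorem A}\label{sec:limits}

We return to $G=\mathrm{GL}(n,\C)$. The closed unions of strata form a family, stable under unions and intersections, for which restriction from $\Fl$ is surjective. We first show that no other locus $\Hess(\N,Z)$ can be adjoined to it.

\begin{proposition}\label{prop:maximal}
Let $Z$ be a Hessenberg cone such that $Y=\Hess(\N,Z)$ is not a union of strata. Then there are closed unions of strata $Y_2\subset Y_1$ such that $H^*(\Fl)\to H^*((Y\cap Y_1)\cup Y_2)$ is not surjective.
\end{proposition}

\begin{proof}
Choose $\pi$ such that $Y_\pi\cap Y$ and $Y_\pi\setminus Y$ are both nonempty. Let $Y_2$ be the union of the strata with a smaller value of $\sum\pi_{i,j}$. Put $Y_1=Y_2\cup Y_\pi$ and $Y'=(Y\cap Y_1)\cup Y_2$. Suppose that $H^*(\Fl)\to H^*(Y')$ is onto. Then $H^*(Y_1)\to H^*(Y')\to H^*(Y_2)$ are surjections of evenly graded rings, with kernels $H_c^*(Y_\pi\setminus Y)$ and $H_c^*(Y_\pi\cap Y)$. A nonempty variety has nonzero $H_c^*$. So both pieces have positive Euler characteristic, and both contain an $S$-fixed point.

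However, for a fixed point $w\in Y_\pi$, the matrix $w^{-1}\N w$ is a partial permutation matrix. Its entries below the diagonal are therefore $1$ at the positions of $\pi$ and $0$ elsewhere. Since $Z+\bb=Z$, either all or none of these fixed points lie in $Y$. This is a contradiction.
\end{proof}

\begin{example}
For $n=4$, the locus $Y=\{\N V_1+\N^2V_1\subset V_3\}$ comes from the Hessenberg cone $\{a_{41}=a_{42}a_{21}+a_{43}a_{31}=0\}$. The flags with ordered bases $(e_4,e_2,e_3,e_1)$ and $(e_4,e_1+e_3,e_3,e_2)$ both lie in the stratum of $\pi=\{(3,1),(4,2)\}$. Only the first lies in $Y$. The locus produced by Proposition~\ref{prop:maximal} again comes from a Hessenberg cone, so surjectivity fails for general cones.
\end{example}

Next we show that rank conditions on $u=1+\N$ with $j>i$ cannot be allowed as well.

\begin{proposition}
Let $n\ge7$, and let
\[
Y=\{V_\bullet\mid V_{n-2}+uV_2\ne\C^n,\ V_2+uV_{n-2}\ne\C^n\}.
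\]
This is the Lusztig variety $\{gB\mid g^{-1}ug\in\overline{BwB}\}$ for $w=w_0s_2s_{n-2}$, where $w_0$ is the longest permutation and $s_k=(k\ k{+}1)$. The map $H^*(\Fl)\to H^*(Y)$ is not surjective.
\end{proposition}

\begin{proof}
The two conditions correspond to the Schubert divisors of $w_0s_2$ and $w_0s_{n-2}$. These meet in the Schubert variety of $w$, since $s_2$ and $s_{n-2}$ commute.

Let $\Theta_\pm(g)$ be the lower left $2\times2$ corner of $g^{-1}u^{\pm1}g$. The preimage $\tilde Y$ of $Y$ in $G$ is given by $\det\Theta_+=\det\Theta_-=0$. The entries of $\Theta_\pm$ are $\phi_a(u^{\pm1}v_b)$, where $v_1,v_2$ are the first two columns of $g$ and $\phi_1,\phi_2$ are the last two rows of $g^{-1}$.

Take $v_1=e_6$ and $v_2=e_3$. The six vectors $u^kv_b$ with $k=-1,0,1$ form a basis of $\C^6$. Let $\phi_1$ be $1$ on $u^{-1}v_1$ and $0$ on the other five, and let $\phi_2=e_7^*$. Choose $g_0\in G$ with these data. The eight entries of $\Theta_\pm$ are independent linear functions of the pairs $(\phi_1,\phi_2)$ that annihilate $v_1$ and $v_2$. So $(\Theta_+,\Theta_-)$ is a submersion at $g_0$. Moreover $\Theta_+(g_0)=0$, while $\Theta_-(g_0)$ has rank one and a nonzero first column.

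Near $g_0$, the variety $\tilde Y$ is therefore the product of a ball with a neighborhood of $0$ in the cone $Q$ of singular $2\times2$ matrices. The subvariety $\{uV_1\subset V_{n-2}\}$ of $Y$ corresponds to the plane in $Q$ where the first column is zero. This plane is the cone over a ruling of $\mathbb P^1\times\mathbb P^1$, so its class in $H^2(Q\setminus0)=\Q^2/\Q(1,1)$ is nonzero. Let $\Delta$ be the component of this subvariety through $g_0B$. Then $[\Delta]$ is nonzero in the Borel--Moore homology of every neighborhood of $g_0B$ in $Y$.

Choose $\gamma\in G$ with $\gamma u\gamma^{-1}=u^{-1}$. Then $\gamma Y=Y$, and $\gamma\Delta\subset\{u^{-1}V_1\subset V_{n-2}\}$ does not contain $g_0B$. So $[\Delta]\ne[\gamma\Delta]$ in $H_*(Y)$. The two classes agree in $H_*(\Fl)$, because $G$ is connected. Hence $H_*(Y)\to H_*(\Fl)$ is not injective.
\end{proof}

\begin{example}
Let $Y(X)=\{V_\bullet\in Fl_4\mid V_2+XV_2\ne\C^4\}$, as in \eqref{eq:example}.

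(1) Let $X$ be nilpotent of Jordan type $(3,1)$. Then $Y(X)$ is the union of the distinct Schubert divisors $\{V_2\cap\ker X\ne0\}$ and $\{V_2\cap\im X\ne0\}$. They are homologous in $Fl_4$, so the restriction map is not onto $H^{10}(Y(X))=\Q^2$.

(2) In Pl\"ucker coordinates, $Y(\N)$ is given by the quadratic form $p_{34}(p_{14}+p_{23})-p_{24}^2$. Adding any multiple of the Pl\"ucker relation gives a form of rank at least $3$. So this form is irreducible in the homogeneous coordinate ring of $Gr_2$, which is factorial. Thus $Y(\N)$ is a prime divisor whose class is divisible by $2$, and $H^{10}(Fl_4;\Z)\to H^{10}(Y(\N);\Z)=\Z$ is not onto. In particular the strata cannot all be paved by affine spaces, since the proof of Corollary~\ref{cor:surj} would then work over $\Z$.
\end{example}

\end{document}
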